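\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\FG}{\mathrm{FG}}
\newcommand{\MBcol}{\mathrm{MB}_{\mathrm{col}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\title{The threshold of the color preserving Maker-Breaker game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G_1,\dots,G_{s+t}$ be subgraphs of $K_{\aleph_0}$. In the color preserving game, Maker wants to claim an infinite clique with infinitely many edges in each $G_i$. Suppose that each of the first $s$ graphs has at least $C$ vertices of infinite degree and that each of the others contains arbitrarily large disjoint stars. Bowler, Gut and Ortm\"uller showed that Maker wins for some $C$ that is doubly exponential in $s$ and exponential in $t$. We prove that the least such $C$ is $(1+o(1))\max\{2^{3/2},4t^{1/s}\}\,2^{s/2}$ for $t\le 2^{s/2}/s^7$, and that it has order $t\log s$ for $t\ge 2^{c_0s}$, where $c_0$ is a constant. In between, we determine it up to a factor $O(s^4)$. We also find the asymptotic threshold of the partially pattern preserving game for infinite stars.
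\end{abstract}

\maketitle

\section{Introduction}

A recent line of work asks how much of a given structure Maker can retain while building an infinite clique \cite{BEG,BGO}. The board is $B=K_{\aleph_0}$, and the two players take turns claiming one edge, starting with Maker. Bowler, Emde and Gut \cite{BEG} proved that Maker can build an infinite clique, even one meeting each of finitely many infinite vertex classes infinitely often. They asked what happens when edges are colored instead \cite[Question 6.1]{BEG}. Bowler, Gut and Ortm\"uller \cite{BGO} settled the case of two colors and introduced two games to study the general case. For both, their bounds on the threshold are an exponential apart. In this paper we close these gaps.

In the \emph{partially pattern preserving game} for the infinite star $S_{\aleph_0}$, there are $k$ vertex disjoint graphs, each a disjoint union of $C$ infinite stars. Maker wants an infinite clique containing $\ell$ disjoint infinite stars from each of them. Let $f^{S_{\aleph_0}}_{\mathrm{par}}(k,\ell)$ be the least $C$ for which she has a winning strategy. By \cite[Theorem 1.3]{BGO}, it lies between $2^{(1-o(1))k\ell/2}$ and $2^{2^{(1+o(1))k\ell}}$.

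\begin{theorem}\label{thm:pattern}
As $k\ell\to\infty$, we have $f^{S_{\aleph_0}}_{\mathrm{par}}(k,\ell)=(1+o(1))\,(\ell!)^{1/\ell}\,2^{(k\ell+3)/2}$.
\end{theorem}

In the \emph{color preserving game} $\MBcol(G_1,\dots,G_k)$, the graphs $G_i\subseteq B$ are arbitrary, and Maker wants an infinite clique with infinitely many edges in each of them. A graph is \emph{ascending} if it has distinct vertices $v_1,v_2,\dots$ with $d(v_j)\ge j$. Any other graph has a finite number $C$ of vertices of infinite degree, and has bounded degree once they are deleted. It is then \emph{of order $C$}.

Let $C(s,t)$ be the least positive integer $C$ such that Maker wins $\MBcol(G_1,\dots,G_{s+t})$ whenever $G_1,\dots,G_s$ are of order at least $C$ and $G_{s+1},\dots,G_{s+t}$ are ascending. The main theorem of \cite{BGO}, Theorem 1.5 there, gives
\[
\tfrac1e\,2^{s/2-1}<C(s,t)\le\max\bigl\{2^{t\cdot 2^{(3+o(1))s}},\,2^{2^{(1+o(1))s}}\bigr\},
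\]
and we know of no later improvement. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $s\ge2$ and $t\ge0$.
\begin{enumerate}
\item As $s\to\infty$, uniformly for $t\le 2^{s/2}/s^7$,
\[
C(s,t)=(1+o(1))\max\{2^{3/2},\,4t^{1/s}\}\cdot 2^{s/2}.
\]
\item There is a constant $c_0$ such that $C(s,t)=\Theta(t\log s)$ for $t\ge 2^{c_0s}$.
\item In all cases, $C(s,t)=\Omega(2^{s/2}+t\log s)$ and $C(s,t)=O(s2^{s/2}+s^4t)$.
\end{enumerate}
All implied constants are absolute.
\end{theorem}

Thus the first ascending graph raises the threshold by a factor of $\sqrt2$, while the next $2^{o(s)}$ do not change it asymptotically. For $2^{s/2}/s^7<t<2^{c_0s}$ we do not find the order of magnitude, and a factor $O(s^4)$ remains.

The main theorem of \cite{BGO} also has a condition for Breaker that applies to arbitrary families. For $A\subseteq[s]$, let $m(A)$ be the least size of a set containing a vertex of infinite degree of $G_j$ for every $j\in A$. For large $m(A)$, we improve that condition by a factor of $4-o(1)$.

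\begin{theorem}\label{thm:general}
Let $\eps>0$ and let $G_1,\dots,G_s$ be of order $C_1,\dots,C_s$. If $m(A)$ is finite and sufficiently large in terms of $\eps$, and $\sum_{j\in A}C_j\le(4-\eps)\frac{m(A)}{e}2^{m(A)/2-1}$, then Breaker wins $\MBcol(G_1,\dots,G_{s+t})$.
\end{theorem}

As in \cite{BGO}, we pass to a finite game on the vertices of infinite degree. There, Maker first claims a complete $s$-partite graph with exponentially large classes, which costs the second exponential. We let her claim a well distributed family of $s$-cliques instead. Beck \cite{Beck02,Beck} determined when Maker can claim a single clique, and Clemens, Gebauer and Liebenau \cite{CGL} treated the multipartite case. Our family must also withstand a partition and two further games. A second moment criterion (Lemma~\ref{lem:criterion}) lets us account for all of these in one potential. The matching strategy for Breaker builds on Beck's decomposition into a big game and small games.

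\section{Definitions and Notation}

Maker is \emph{she} and Breaker is \emph{he}. A vertex is \emph{fresh} if it lies in no claimed edge. We write $\log$ for $\log_2$, and $E(x,V)$ for the set of edges from $x$ to $V$. We abbreviate $\{v\}$ and $\{u,v\}$ to $v$ and $uv$. Sums over $uv$ run over unordered pairs.

A hypergraph $\F$ is a family of subsets of a finite set $V$. We write $\F[X]$ for the family of members contained in $X$, and $d_\F(J)$ for the number of members containing $J$. Put $\Delta_j(\F)=\max_{|J|=j}d_\F(J)$. If all members contain $v$, then deleting $v$ from each gives the \emph{link} of $v$. For a graph $H$ on $V$, let $\F(H)$ consist of the members that are cliques of $H$.

In all our finite games Maker's goal is monotone. So extra moves harm neither player, and we may allow passing. In the \emph{vertex game} on $\F$, the players claim vertices and Maker wants all vertices of some member. The \emph{double game} on $\F$ has two rounds. In the first, Maker begins and the players claim all of $V$. If she obtains $X$, the second round is a new vertex game on $\F[X]$, in which Breaker begins. This round decides the winner. The following extends \cite[Definition 4.4]{BGO}.

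\begin{definition}
Let $\Q$ be a family of non-empty subsets of $V$, and let $h\ge1$ and $t\ge0$. In $\FG(\Q,h,t)$ the players claim the edges of the complete graph on $V$, and Maker begins. Let $H$ be her graph. A partition of $\Q(H)$ into possibly empty classes $\F_{v,i}$, for $(v,i)\in V\times[h]$, and $\F_j$, for $j\in[t]$, is \emph{blocking} if
\begin{enumerate}
\item for all $(v,i)$, every member of $\F_{v,i}$ contains $v$, and Breaker wins the vertex game on $\F_{v,i}$ as second player;
\item for all $j$, Breaker wins the double game on $\F_j$.
\end{enumerate}
Maker wins if and only if $\Q(H)$ has no blocking partition.
\end{definition}

We identify a function $\Phi\colon2^V\to\mathbb R$ with its multilinear extension to $[0,1]^V$. Thus $\Phi(x)$ is the expectation of $\Phi(X)$ when each $v$ lies in $X$ independently with probability $x_v$. A number $p$ as argument stands for the constant vector. We call $\Phi$ \emph{positive} if all its coefficients are non-negative. Products are formed on $2^V$ before extending, and products of positive functions are positive. A bound on a partial derivative that holds on $\{0,1\}^V$ holds on all of $[0,1]^V$.

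\section{Preliminaries}

We use the Erd\H os--Selfridge theorem \cite{ES} in its weighted form (see \cite{Beck}).

\begin{lemma}\label{lem:ES}
If $\Phi$ is positive, then Breaker, as second player, can ensure that Maker's set $X$ satisfies $\Phi(X)\le2\Phi(1/2)$.
\end{lemma}

The next lemma is Beck's potential argument for Maker \cite{Beck}, stated for an arbitrary function.

\begin{lemma}\label{lem:potential}
Let $a_v\ge0$ for $v\in V$, and suppose that $\partial_u\partial_v\Phi\le a_u+a_v$ for all $u\ne v$. As first player, Maker can claim a superset of a set $X$ with $\Phi(X)\ge\Phi(1/2)-\frac14\sum_va_v$.
\end{lemma}

\begin{proof}
By adding a dummy element with $a_v=0$, assume that $|V|$ is even. Encode a position by the vector $x$ which is $1$ on Maker's elements, $0$ on Breaker's and $1/2$ elsewhere. Maker claims a free $u$ maximizing $\partial_u\Phi(x)$. If Breaker answers with $v$, then $\Phi(x)$ changes by
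\[
\tfrac12\partial_u\Phi(x)-\tfrac12\partial_v\Phi(x)-\tfrac14\partial_u\partial_v\Phi(x)\ge-\tfrac14(a_u+a_v).
\]
Now sum over all rounds.
\end{proof}

Beck's Advanced Weak Win Criterion (see \cite[Theorem 2.1]{CGL}) rests on subtracting from the potential a penalty for overlapping winning sets. We do the same, and observe in addition that a quadratic penalty by itself caps the derivatives of the potential.

\begin{lemma}\label{lem:criterion}
Suppose that $r=1$ and Breaker wins the vertex game on $\F$ as first player, or that $r=2$ and he wins the double game on $\F$. Given weights $\nu\colon\F\to[0,\infty)$ with sum $\nu(\F)$, put
\[
\sigma(J)=\sum_{Q,Q'\in\F,\ J\subseteq Q\cap Q'}\nu(Q)\nu(Q')\,2^{r|Q\cap Q'|}.
\]
Then, for all positive numbers $b$ and $(a_v)_{v\in V}$,
\[
\nu(\F)\le\frac12\Bigl(b+\sum_va_v\Bigr)+\sum_v\frac{\sigma(v)}b+\sum_{uv}\frac{\sigma(uv)}{a_u+a_v}.
\]
\end{lemma}

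\begin{proof}
Put $a=\sum_va_v$ and $Z_J(X)=\sum_{Q\in\F,\,J\subseteq Q\subseteq X}2^{r|Q|}\nu(Q)$, and let
\[
\Phi=Z_\emptyset-\sum_v\frac{Z_v^2}b-\sum_{uv}\frac{Z_{uv}^2}{a_u+a_v}.
\]
We have $Z_\emptyset(2^{-r})=\nu(\F)$ and $(Z_J^2)(2^{-r})=\sigma(J)$. So if the inequality fails, then $\Phi(2^{-r})>(a+b)/2$.

At a set $X$, the derivatives $\partial_u\partial_v$ of $Z_\emptyset$ and $Z_{uv}^2$ are $z$ and $z^2$, where $z=Z_{uv}(X\cup uv)$. All the functions $Z_J^2$ are positive. Hence
\[
\partial_u\partial_v\Phi\le z-\frac{z^2}{a_u+a_v}\le\frac{a_u+a_v}4.
\]
In the same way, $\partial_v\Phi\le b/4$.

If $r=1$, let $X=V$. If $r=2$, Maker applies Lemma~\ref{lem:potential} to $x\mapsto\Phi(x/2)$ in the first round to obtain $X$. In both cases $\Phi(\frac12\mathbf 1_X)\ge\Phi(2^{-r})-a/64$. In the vertex game on $\F[X]$, Breaker's first move costs at most $b/8$. By Lemma~\ref{lem:potential}, Maker then claims a set $Y\subseteq X$ with $\Phi(Y)\ge\Phi(2^{-r})-a/64-b/8-a/16>0$. So $Z_\emptyset(Y)>0$ and she has won, a contradiction.
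\end{proof}

The last lemma of this section adapts Beck's BigGame--SmallGame decomposition \cite{Beck} to hypergraphs whose members may have large intersections.

\begin{lemma}\label{lem:local}
Let $0<\eps<1/4$, let $\eta>0$ be sufficiently small in terms of $\eps$, and let $s$ be sufficiently large. Let $\F$ be $s$-uniform on at most $2^s$ vertices, with $\Delta_6(\F)\le2^{\eta s}$.
\begin{enumerate}
\item If $\Delta_1(\F)\le2^{(1-\eps)s}$, then Breaker wins the vertex game on $\F$ as second player.
\item If $\Delta_1(\F)\le4^{(1-\eps)s}$, then Breaker wins the double game on $\F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $\delta=\delta(\eps)>0$ so that $k=\lfloor\delta s\rfloor$ satisfies $\binom sk2^k\le2^{\eps s/2}$. Let $m=\lceil9/\eps\rceil$ and $\eta\le\min\{\eps/4,\delta/(8m)\}$. For $Q\in\F$, let $N(Q)$ be the union of all members sharing at least six vertices with $Q$. Then $Q\subseteq N(Q)$ and $|N(Q)|\le s^72^{\eta s}$. A given member meets $N(Q)$ for at most $s^72^{\eta s}\Delta_1(\F)$ choices of $Q$.

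Take $Q_1,\dots,Q_m\in\F$ that pairwise share at most five vertices, such that some member meets every $N(Q_i)$. Choose $s-k$ vertices in each $Q_i$, and call their union a \emph{big set}. Since $|\F|\le4^s$, the sum of $2^{-|Y|}$ over all big sets $Y$ is at most
\[
4^s\Bigl(s^72^{\eta s}\Delta_1(\F)\tbinom sk2^{k-s}\Bigr)^m2^{5m^2}\le4^s\bigl(s^72^{-\eps s/4}\bigr)^m2^{5m^2}<\tfrac12.
\]

Breaker maintains a main board, initially $V$. Maker's moves on it are \emph{ordinary}. After each ordinary move, he repeats the following as long as possible. He picks a member $Q$ that contains $s-k$ ordinary moves and a free vertex of the main board, calls it a \emph{seed}, and transfers all free vertices of $N(Q)$ that are on the main board to a new small board $W_Q$. Then he answers on the main board, regarding transferred vertices as his own. By Lemma~\ref{lem:ES}, he can ensure that the ordinary moves never cover a big set.

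By construction, no member receives more than $s-k$ ordinary moves, and two seeds share at most five vertices. So every member meets fewer than $m$ small boards. If Maker claims all of $A\in\F$, then $|A\cap W_Q|\ge k/m$ for some seed $Q$. For a given $Q$, the number of members with this property is at most
\[
|W_Q|^62^{\eta s}\le s^{42}2^{7\eta s}<2^{k/m-1}.
\]
Breaker answers each move on $W_Q$ within $W_Q$. By Lemma~\ref{lem:ES}, he can prevent Maker from claiming any of these sets $A\cap W_Q$.

(ii) Let $p=\lceil2/\eps\rceil$ and $D_v(X)=d_{\F[X]}(v)$. Then $(D_v^p)(1/2)$ is the sum of $2^{-|Q_1\cup\dots\cup Q_p|}$ over all sequences of $p$ members containing $v$. At most $(ps)^62^{\eta s}$ choices of $Q_i$ have six or more vertices in the union of the earlier members. Hence
\[
(D_v^p)(1/2)\le\bigl(2^{5-s}\Delta_1(\F)+(ps)^62^{\eta s}\bigr)^p\le\bigl(33\cdot2^{(1-2\eps)s}\bigr)^p.
\]
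So $\Phi=\sum_v(D_v/2^{(1-\eps)s})^p$ has $\Phi(1/2)<1/2$. By Lemma~\ref{lem:ES}, Breaker can ensure $\Delta_1(\F[X])\le2^{(1-\eps)s}$ in the first round. He wins the second round by (i).
\end{proof}

\section{The reduction to a finite game}

In this section $V\subseteq V(B)$ has $n$ vertices and $\Q$ is a family of non-empty subsets of $V$. The first theorem is a version of \cite[Theorem 4.5]{BGO} for general $\Q$ and for several stars at one vertex. Its proof follows the tree construction given there, including the wish function, which is due to Arlt.

\begin{theorem}\label{thm:redM}
Let $L_{v,i}$, for $(v,i)\in V\times[h]$, be infinite vertex sets, and let $F_1,\dots,F_t$ be ascending graphs. If Maker wins $\FG(\Q,h,t)$, then she can claim a clique that contains some $Q\in\Q$, infinitely many vertices of $L_{v,i}$ for each $(v,i)\in Q\times[h]$, and infinitely many edges of each $F_j$.
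\end{theorem}

\begin{proof}
Maker first claims a graph $H$ on $V$ for which $\Q(H)$ has no blocking partition. Put $a=4n+4$ and $b=a(hn+t)$. For every $Q\in\Q(H)$ she grows a finite tree $T_Q$. Initially it consists of a formal root, and all later nodes are vertices outside $V$. Label its levels $1,2,\dots$ by running periodically through the \emph{tasks} in $(Q\times[h])\cup[t]$. A task $(v,i)$ occupies one level. A task $j$ occupies two consecutive levels, the first of which is a \emph{center level}. Maker maintains the following.
\begin{enumerate}
\item She has connected every non-root node to $Q$ and to its non-root ancestors.
\item The nodes on levels labeled $(v,i)$ lie in $L_{v,i}$.
\item Every node has at most $b$ children. A node on a center level labeled $j$ has exactly $b$ children and is adjacent to them in $F_j$.
\end{enumerate}
It suffices to show that she can always enlarge some tree in finitely many moves. Then some $T_Q$ becomes infinite, and by K\"onig's lemma it has a ray, which together with $Q$ gives the clique.

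A node is \emph{open} if it has fewer than $b$ children. An open node wishes for the label of the next level. Any other node wishes for a task that at least $a$ of its children wish for. Partition $\Q(H)$ according to the wishes of the roots. This partition is not blocking, so for some task $w$ Maker wins the relevant game on the class $\F_w$. For each $Q\in\F_w$, choose a subtree $T'_Q$ containing the root, whose leaves are open nodes wishing for $w$ and whose other nodes have $a$ children.

We use the following \emph{descent}. Suppose that all non-leaves of a rooted tree have at least $n+2$ children, and that on Maker's turn at most $n+1$ edges from $x$ to the tree are claimed. Then she can connect $x$ to all non-root nodes on a path from the root to a leaf. Indeed, she can always continue to a child such that no edge from $x$ to this child or its descendants is claimed.

\emph{Case 1: $w=(v,i)$.} Maker picks a fresh $x\in L_{v,i}\setminus V$. Playing the vertex game on $E(x,V)$, she connects $x$ to some $Q\in\F_w$ in at most $n$ moves. She then descends in $T'_Q$ and attaches $x$ to the leaf she reaches.

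\emph{Case 2: $w=j$.} Maker picks a large star of $F_j$ on fresh vertices outside $V$, with center $z$. She plays the first round of the double game on $E(z,V)$ and connects $z$ to a set $X$. Next she pairs up siblings in all the trees $T'_Q$. Apart from at most $n$ pairs that Breaker has already spoiled, a pairing strategy connects $z$ to a node of every pair. As $a/2-n=n+2$, each $T'_Q$ now has a subtree $T''_Q$ containing the root, whose non-root nodes are connected to $z$, whose leaves are leaves of $T'_Q$, and whose other nodes have $n+2$ children.

Now she takes a fresh leaf $x$ of the star and claims $zx$. Playing the second round on $E(x,X)$, she connects $x$ to some $Q\in\F_j[X]$, and then she descends in $T''_Q$. She repeats this until some node $y$ has been reached by $b$ leaves of the star. Then she attaches $z$ to $y$, and these $b$ leaves to $z$. The number of moves is bounded independently of the star, so a large enough star does not run out of fresh leaves.
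\end{proof}

Breaker's strategy in \cite[Theorem 4.6]{BGO} bounds the degrees of an ascending graph inside Maker's clique. For the color preserving game, he has to keep the number of its edges finite.

\begin{theorem}\label{thm:redB}
For $v\in V$, let $S_v$ be an infinite star with center $v$. Let $F_1,\dots,F_t$ be disjoint unions of finite stars, and let all these graphs be vertex disjoint. If Breaker wins $\FG(\Q,1,t)$, then he can prevent Maker from claiming a clique that contains some $Q\in\Q$, infinitely many leaves of $S_v$ for each $v\in Q$, and infinitely many edges of each $F_j$.
\end{theorem}

\begin{proof}
Breaker first plays out the finite game and fixes a blocking partition. He disregards the finitely many finite stars and leaves of infinite stars touched so far. Let $\hat S_1,\hat S_2,\dots$ be the remaining finite stars, with centers $z_1,z_2,\dots$.

For each remaining leaf $x$ of $S_v$, he answers on $E(x,V)$ with his strategy for $\F_{v,1}$. For $\hat S_m\subseteq F_j$, he answers on $E(z_m,V)$ with his first round strategy for $\F_j$. A leaf $x$ of $\hat S_m$ \emph{owns} the edges from $x$ to $V$, to $z_m$ and to $\hat S_1,\dots,\hat S_{m-1}$. All these edge sets are disjoint. When Maker first claims an edge owned by $x$, there are two cases.

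If $E(z_m,V)$ has no free edge, call $x$ \emph{late}. Breaker claims $z_mx$ if he can. Otherwise he starts the second round on $E(x,X)$, where $X$ is the set of Maker's neighbors of $z_m$ in $V$, and answers there from now on. In either case, no clique of Maker contains $z_m$, $x$ and a member of $\F_j$.

If $E(z_m,V)$ has a free edge, Breaker claims one as an extra move, and we call $x$ \emph{early}. It has \emph{rank} $r$ if it is the $r$th early leaf of $\hat S_m$, so $r\le n$. For every $m'<m$ such that $\hat S_{m'}$ already has an early leaf $x'$ of rank $r$, Breaker pairs $xx'$ with $xz_{m'}$. He follows this pairing from now on, so Maker gets both edges of at most one of the pairs at $x$.

Suppose that Maker claims a clique $K$ as in the statement. The set $Q$ cannot lie in a class $\F_{v,1}$, so it lies in some $\F_j$. Then $K$ contains infinitely many edges $z_mx$ of $F_j$ whose leaves are early and have the same rank. Fix two of these edges. Some third one lies in a star of larger index than both, and its leaf became early later than both of theirs. Maker has then claimed two full pairs at this leaf, a contradiction.
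\end{proof}

\section{The threshold of the finite game}

We begin with Maker. Let $n=|V|$. Put $\kappa_1(0)=\kappa_2(0)=0$ and, for $q\ge1$,
\[
\kappa_1(q)=8hn2^q\Bigl(q-1+n\tbinom{q-1}2\Bigr),\qquad
\kappa_2(q)=8t4^q\Bigl(q+n\tbinom q2\Bigr).
\]
Their sum $\kappa=\kappa_1+\kappa_2$ satisfies
\begin{equation}\label{eq:kappa}
\kappa(1)=32t,\quad\kappa(2)=O((t+h)n),\quad n^2\le\kappa(q)\le8q^2(tn4^q+hn^22^q)\ \text{ for }q\ge3.
\end{equation}

\begin{lemma}\label{lem:classes}
For every blocking partition of $\Q(H)$ and all weights $\nu\colon\Q(H)\to[0,\infty)$, we have $\sum_{v,i}\nu(\F_{v,i})\le\frac18+\Sigma_1$ and $\sum_j\nu(\F_j)\le\frac18+\Sigma_2$, where
\[
\Sigma_r=\sum_{Q,Q'\in\Q(H)}\nu(Q)\nu(Q')\kappa_r(|Q\cap Q'|).
\]
\end{lemma}

\begin{proof}
With $a_v=b/n$ and $q=|Q\cap Q'|$, Lemma~\ref{lem:criterion} gives
\[
\nu(\F)\le b+\frac1b\sum_{Q,Q'\in\F}\nu(Q)\nu(Q')2^{rq}\Bigl(q+n\tbinom q2\Bigr).
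\]
Since Maker may start the game on $\F_{v,i}$ with $v$, Breaker wins on the link of $v$ as first player. Apply the inequality to these links with $r=1$ and $b=1/(8hn)$, and to the classes $\F_j$ with $r=2$ and $b=1/(8t)$. Then sum over the classes.
\end{proof}

\begin{lemma}\label{lem:second}
Let $\Q\ne\emptyset$ be $s$-uniform, and let $\pi_q$ be the probability that two independent uniformly random members share exactly $q$ vertices. Maker wins $\FG(\Q,h,t)$ if
\begin{equation}\label{eq:second}
\sum_{q=1}^s\pi_q\,\kappa(q)\,2^{\binom q2}<\frac12.
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu=2^{\binom s2}/|\Q|$ and
\[
\Psi(H)=\nu|\Q(H)|-\nu^2\sum_{Q,Q'\in\Q(H)}\kappa(|Q\cap Q'|).
\]
By \eqref{eq:second}, $\Psi(1/2)>1/2$. Given $H$ and distinct edges $e,f$, let $z$ be $\nu$ times the number of members of $\Q(H+e+f)$ containing $e\cup f$. Any two of these share at least three vertices, so $\partial_e\partial_f\Psi\le z-n^2z^2\le1/(4n^2)$. By Lemma~\ref{lem:potential}, Maker can claim a supergraph of some $H$ with $\Psi(H)>1/4$. By Lemma~\ref{lem:classes}, $\Q(H)$ has no blocking partition.
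\end{proof}

\begin{lemma}\label{lem:crude}
There is a constant $c_1$ with the following property. If $\Q$ consists of the transversals of $s$ disjoint sets of size $c\ge c_1(2^{s/2}+s^3t)$ and $h\le2s$, then Maker wins $\FG(\Q,h,t)$.
\end{lemma}

\begin{proof}
Let $c_1\ge12$. We have $n=sc$, $t\le c$ and $\pi_q\le\binom sqc^{-q}$. By \eqref{eq:kappa}, the terms with $q\le2$ in \eqref{eq:second} are $O((s^3t+s^4)/c)=O(1/c_1)$. For $q\ge3$, put $m=\min\{q-2,s-q+2\}\ge1$. Up to a constant factor, the $q$th term is at most
\[
s^5\binom sq\Bigl(\frac{4\cdot2^{(q+1)/2}}c\Bigr)^{q-2}\le\frac{12}{c_1}s^5\binom sq2^{-(q-2)(s-q+2)/2}\le\frac{12}{c_1}s^7\bigl(s2^{-s/4}\bigr)^m.
\]
Each $m\le s$ occurs at most twice. So the whole sum is $O(1/c_1)$, uniformly in $s$.
\end{proof}

Call an $s$-uniform hypergraph $\Q$ \emph{balanced} if $n\le20s2^{s/2}$ and $d_\Q(J)\le(s2^{-s/2})^{|J|}|\Q|$ for all $J\subseteq V$. For such hypergraphs, Breaker can hold the degrees of $\Q(H)$ down to about their values in a random graph.

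\begin{lemma}\label{lem:degrees}
Let $\eta>0$ and let $s$ be sufficiently large. Let $\Q$ be balanced with $|\Q|\le(\alpha2^{s/2})^s$, where $\alpha\le2^{5/2}$, and put $D_j=\max\{1,(\alpha2^{(1-j)/2})^s\}$. Then Breaker can ensure that Maker's graph $H$ on $V$ satisfies $\Delta_j(\Q(H))\le2^{\eta s}D_j$ for all $j\in[6]$. In particular, $\Delta_6(\Q(H))\le2^{\eta s}$.
\end{lemma}

\begin{proof}
Let $p=\lceil4/\eta\rceil$. Implied constants may depend on $p$. We show that for $|J|=j\le6$,
\begin{equation}\label{eq:moment}
\sum_{Q_1,\dots,Q_p\supseteq J}2^{-\left|\binom{Q_1}2\cup\dots\cup\binom{Q_p}2\right|}\le2^{o(s)}D_j^p,
\end{equation}
where the $Q_i$ range over $\Q$. There are at most $2^{3s+o(s)}$ sets $J$. So the positive function $\Phi(H)=\sum_J\bigl(d_{\Q(H)}(J)/(2^{\eta s}D_{|J|})\bigr)^p$ then has $\Phi(1/2)<1/2$, and Lemma~\ref{lem:ES} applies.

Choose the $Q_i$ one at a time. In step $i$, let $Y=Q_i\cap(J\cup Q_1\cup\dots\cup Q_{i-1})$ and $y=|Y|\ge j$. Let $g$ be the number of pairs in $Y$ that lie in no earlier member. The step has \emph{weight} $2^{-\binom s2+\binom y2-g}$, and a summand in \eqref{eq:moment} is the product of the weights of its steps.

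Let $\theta=\lceil s^{1/3}\rceil$. Call the step and the member $Q_i$ \emph{new} if $y\le\theta$. Given the earlier members, the new choices have total weight at most
\[
\sum_{y=j}^\theta(ps)^y(s2^{-s/2})^y|\Q|\,2^{-\binom s2+\theta^2}\le2^{o(s)}D_j.
\]
The choices with a given $Y$ of size $y>\theta$ have total weight at most
\begin{equation}\label{eq:step}
\bigl(n2^{-(s+y-1)/2}\bigr)^{s-y}2^{-g}\le2^{-y(s-y)/4-g}\le1.
\end{equation}
Call such a step \emph{wasteful} if $y(s-y)/4+g\ge\theta s/8$. There are at most $2^{ps}$ sets $Y$. So in any step, all choices together have weight $2^{O(s)}$, and the wasteful ones have weight at most $2^{ps-\theta s/8}$. Hence sequences with a wasteful step contribute $o(1)$, and we discard them. Every remaining step that is not new has $s-y<\theta$ and $g<\theta s/8$.

We claim that in such a step, $Q_i$ differs from an earlier new member in $O(\theta)$ vertices. By induction, we can delete $O(\theta)$ vertices so that the earlier new members become disjoint and every earlier member is contained in one of them. One of them contains at least $s/(2p)$ of the remaining vertices of $Y$. Each remaining vertex of $Y$ outside it contributes at least $s/(2p)$ to $g$, so there are at most $p\theta/4$ such vertices. This proves the claim.

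The claim leaves $(ps)^{O(\theta)}=2^{o(s)}$ possibilities for $Y$. By \eqref{eq:step}, the choices that are neither new nor wasteful have total weight at most $2^{o(s)}$. This gives \eqref{eq:moment}.
\end{proof}

\begin{theorem}\label{thm:finite}
Let $0<\eps\le1/10$, let $s$ be sufficiently large, and let $t\le2^{s/2}/s^7$. Put $\lambda=\max\{2^{3/2},4t^{1/s}\}$, and let $\Q$ be $s$-uniform and balanced.
\begin{enumerate}
\item If $|\Q|^{1/s}\ge(1+\eps)\lambda2^{s/2}$, then Maker wins $\FG(\Q,h,t)$ for every $h\le s$.
\item If $|\Q|^{1/s}\le(1-\eps)\lambda2^{s/2}$, then Breaker wins $\FG(\Q,1,t)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We verify \eqref{eq:second}, using \eqref{eq:kappa} and $\pi_q\le(s^22^{-s/2})^q$. The terms with $q\le2$ are $O((t+s)s^52^{-s/2})=o(1)$. For $3\le q\le s/2$, the $q$th term is at most
\[
s^{O(1)}2^s\bigl(4s^22^{(q-s)/2}\bigr)^q\le s^{O(1)}2^{-s/5}.
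\]
For $q>s/2$, we use $\pi_q\le(sn)^{s-q}/|\Q|$ to get
\[
\pi_q2^{\binom q2}\le\bigl(sn2^{-(s+q-1)/2}\bigr)^{s-q}\,\frac{2^{\binom s2}}{|\Q|}\le\bigl((1+\eps)\sqrt2\lambda\bigr)^{-s}.
\]
Since $\kappa(q)\le s^{O(1)}(t2^{s/2}4^s+4^s)\le s^{O(1)}(\sqrt2\lambda)^s$, these terms are at most $s^{O(1)}(1+\eps)^{-s}$. So the sum is $o(1)$.

(ii) Let $\eta\le\eps/4$ be small enough for Lemma~\ref{lem:local} with $\eps/4$ in place of $\eps$. Breaker follows Lemma~\ref{lem:degrees} with $\eta/2$ and $\alpha=(1-\eps)\lambda\le2^{5/2}$.

If $t=0$, then $D_2\le2^{(1-\eps)s}$. Put each member of $\Q(H)$ into $\F_{v,1}$ for one of its vertices $v$. The link of $v$ in $\F_{v,1}$ is $(s-1)$-uniform, with $\Delta_1\le2^{\eta s/2}D_2\le2^{(1-\eps/4)(s-1)}$ and $\Delta_6\le2^{\eta(s-1)}$. By Lemma~\ref{lem:local}(i), Breaker wins on the link as second player. So the partition is blocking.

If $t\ge1$, then $D_1\le t2^{(2-\eps)s}$. Distribute the members of $\Q(H)$ independently and uniformly among $\F_1,\dots,\F_t$. By Chernoff's inequality, with positive probability every class satisfies $\Delta_1(\F_j)\le2\cdot2^{(2-\eps+\eta/2)s}\le4^{(1-\eps/4)s}$. Such a partition is blocking by Lemma~\ref{lem:local}(ii).
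\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

For the upper bounds, let $P_i$ be a set of $C$ vertices of infinite degree in $G_i$, for $i\in[s]$. These sets may overlap. Call a set \emph{covering} if it meets every $P_i$. It suffices to show that Maker wins $\FG(\Q,s,t)$ for some family $\Q$ of covering sets. Indeed, we can then apply Theorem~\ref{thm:redM} with $F_j=G_{s+j}$, taking $L_{v,i}=N_{G_i}(v)$ if $v\in P_i$ and $L_{v,i}=V(B)$ otherwise.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $\eps$ and $\lambda$ be as in Theorem~\ref{thm:finite}. For the lower bound, take vertex disjoint graphs such that each of $G_1,\dots,G_s$ consists of $\lfloor(1-\eps)\lambda2^{s/2}\rfloor$ disjoint infinite stars, and each $G_{s+j}$ consists of disjoint finite stars of all sizes. The transversals of the $s$ sets of centers form a balanced hypergraph. Breaker wins by Theorems~\ref{thm:finite}(ii) and~\ref{thm:redB}.

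For the upper bound, let $C=\lceil(1+2\eps)\lambda2^{s/2}\rceil$ and $m=\lceil\sqrt s\rceil$. Call a pair of distinct indices $i,i'$ \emph{close} if $|P_i\cap P_{i'}|\ge C/s^2$.

Suppose first that there are $m$ disjoint close pairs. Replace the two sets of each pair by their intersection. The resulting $s-m$ sets have disjoint subsets of size $\lfloor C/s^3\rfloor\ge c_1(2^{(s-m)/2}+s^3t)$. The transversals of these subsets are covering, and Lemma~\ref{lem:crude} applies.

Otherwise, some set $I$ of fewer than $2m$ indices meets every close pair. For $i\in I$, choose disjoint sets $P'_i\subseteq P_i$ of size $\lfloor C/s\rfloor$. For $i\notin I$, obtain $P'_i$ from $P_i$ by removing these sets and all $P_{i'}$ with $i'\notin I\cup\{i\}$. This leaves at least $(1-(2m+1)/s)C$ vertices. The transversals of $P'_1,\dots,P'_s$ form a balanced hypergraph $\Q$ with $|\Q|^{1/s}=(1-o(1))C$. So Theorem~\ref{thm:finite}(i) applies.
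\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
The sets $P_i$ have disjoint subsets of size $\lfloor C/s\rfloor$, so Lemma~\ref{lem:crude} gives the upper bound. By (i), $C(s,t)\ge C(s,0)=\Omega(2^{s/2})$. It remains to show that $C(s,t)>bt$ for $b=\lfloor\log s\rfloor$ and $t\ge1$.

Let $V$ be the vertex set of $b$ disjoint copies of $K_{t,t}$, and split their edges into perfect matchings $M_1,\dots,M_t$ of $V$. Let $P_1,\dots,P_s$ list, possibly with repetitions, the $2^b$ sets formed by one side of each copy. Let $G_i$ consist of disjoint infinite stars centered at the $bt$ vertices of $P_i$. Let $G_{s+1},\dots,G_{s+t}$ be vertex disjoint ascending graphs avoiding $V$.

Breaker pairs $xu$ with $xv$ whenever $x\in V(G_{s+j})$ and $uv\in M_j$. A clique of Maker that meets every $G_{s+j}$ then contains no edge of any $M_j$. So it misses a side of each $K_{t,t}$. Hence it misses some $P_i$ and contains no edge of $G_i$.
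\end{proof}

It remains to prove the upper bound in (ii). Let $t\ge2^{c_0s}$. For the rest of this section, $o(1)$ refers to $c_0\to\infty$, uniformly in $s$ and $t$. Let $d$ be the least multiple of $2^s$ with $d\ge10^4t$, and let
\[
C=\lceil d(1+8\ln(16s))\rceil=O(t\log s).
\]
Put $V=\bigcup_iP_i$ and $n=|V|$. We may assume that $2^s\le t^{0.01}$ and $n\le t^{1.01}$. Let $\Q$ consist of the covering subsets of $V$ of size at most $s$.

Maker builds a pseudorandom graph, as in \cite{FKPS}. Let $e_H(A,A')$ count the adjacent ordered pairs in $A\times A'$, and put
\[
\Phi(H)=-\sum_{A,A'\subseteq V}\ \sum_{\pm}\exp\Bigl(\pm n^{-1/2}\bigl(e_H(A,A')-\tfrac12|A||A'|+\tfrac12|A\cap A'|\bigr)\Bigr).
\]
Each exponential is a positive multiple of a product $\prod_e(1+c_ex_e)$ in which the $c_e>-1$ are all non-negative or all non-positive. So $\partial_e\partial_f\Phi\le0$. Hoeffding's lemma gives $\Phi(1/2)\ge-2\cdot4^n\exp(n/4)$. By Lemma~\ref{lem:potential}, Maker can claim a supergraph of a graph $H$ with
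\[
\bigl|e_H(A,A')-\tfrac12|A||A'|\bigr|\le3n^{3/2}\qquad\text{for all }A,A'\subseteq V.
\]
Fix this $H$ and put $\xi=n^{3/4}$. Call $x$ \emph{atypical} for $A$ if $|N_H(x)\cap A|$ differs from $|A|/2$ by more than $\xi$. For each $A$, at most $6\xi$ vertices are atypical.

Put $\rho=t^{-0.9}$. A probability measure on $\Q(H)$ is \emph{spread} if a random member contains any given set $J$ with probability at most $\rho^{|J|}$.

\begin{lemma}\label{lem:spread}
Let $S\subseteq V$ with $|S|\le d$, and let $\Gamma$ be a graph on $V$ of maximum degree at most $d$. Some spread measure is supported on sets that avoid $S$ and are independent in $\Gamma$.
\end{lemma}

\begin{proof}
We choose vertices $x_1,x_2,\dots$ at random, guided by a potential of Erd\H os--Selfridge type. Let $R_0=V\setminus S$ and $R_k=(R_{k-1}\cap N_H(x_k))\setminus N_\Gamma(x_k)$, and let $u_k=d/2^k$. After $k$ steps, let $U$ be the set of those $i$ for which $P_i$ has not been met, and put
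\[
\phi_i=\exp\Bigl(-\frac{|P_i\cap R_k|}{8u_k}\Bigr),\qquad\Phi_k=\sum_{i\in U}\phi_i,\qquad w(v)=\sum_{i\in U,\ v\in P_i}\phi_i.
\]
The process succeeds if $U=\emptyset$ and fails if $\Phi_k>1/2$. Otherwise $|P_i\cap R_k|\ge u_k$ for all $i\in U$, and we choose $x_{k+1}$ uniformly from $u_k$ vertices of $R_k$ of largest weight $w$. These weights are positive, so there are at most $s$ steps.

We abort, and set $\Phi_{k+1}=0$, if $x_{k+1}$ is atypical for some $P_i\cap R_k$ or if $D=N_\Gamma(x_{k+1})\cap R_k$ has more than $2u_k$ vertices. Each choice is atypical for a given set, determined by the past, with probability at most $6\xi2^s/d\le t^{-0.2}$. Also $|N_\Gamma(v)\cap R_k|\le u_k+2\xi\le2u_k$, unless some $x_{l+1}$ with $l<k$ was atypical for $N_\Gamma(v)\cap R_l$. The expected number of such exceptional vertices $v$ is at most $snt^{-0.2}$. So we abort with probability at most $s^2t^{-0.2}(1+n2^s/d)=o(1)$.

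In a step that is not aborted, $|P_i\cap R_{k+1}|\ge\frac12|P_i\cap R_k|-\xi-|P_i\cap D|$. So $\phi_i$ grows by a factor of at most
\[
\exp\Bigl(\frac{\xi+|P_i\cap D|}{4u_k}\Bigr)\le2^{1/s}\Bigl(1+\frac{|P_i\cap D|}{2u_k}\Bigr).
\]
Let $\bar w$ be the conditional expectation of $w(x_{k+1})$. Since $D\subseteq R_k$ and $|D|\le2u_k$, we have $\sum_{v\in D}w(v)\le2u_k\bar w$. Therefore
\[
\Phi_{k+1}\le2^{1/s}\bigl(\Phi_k-w(x_{k+1})+\bar w\bigr),
\]
and this also holds in an aborted step. Thus $2^{-k/s}\Phi_k$, stopped when the process ends, is a non-negative supermartingale. The choice of $C$ gives $\Phi_0\le1/16$, so the process fails with probability at most $1/4$.

Hence it succeeds with probability at least $1/2$. Conditioned on success, the chosen vertices form a member of $\Q(H)$ of the required kind. It contains a given $J\ne\emptyset$ with probability at most $2(s2^s/d)^{|J|}\le\rho^{|J|}$.
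\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Suppose that $\Q(H)$ has a blocking partition with $h=s$. We will extract from it a set $S$ and a graph $\Gamma$ that contradict Lemma~\ref{lem:spread}.

Let $\nu$ be spread, and let $\nu_j(J)$ be the measure of the members of $\F_j$ containing $J$. Two independent samples share at least $q$ vertices with probability at most $(s\rho)^q$, and likewise $\sum_j\sum_{|J|=q}\nu_j(J)^2\le(s\rho)^q$. By Lemma~\ref{lem:classes},
\[
\sum_{v,i}\nu(\F_{v,i})\le\tfrac18+8s^32^sn\bigl((s\rho)^2+n(s\rho)^3\bigr)=\tfrac18+o(1).
\]
For numbers $b_j\ge1/(8t)$ and $a_{j,v}\ge1/(8tn)$, put
\[
\Lambda_1=\sum_j\Bigl(b_j+\sum_va_{j,v}\Bigr),\qquad
\Lambda_2=\sum_j\Bigl(\sum_v\frac{\nu_j(v)^2}{b_j}+\sum_{uv}\frac{\nu_j(uv)^2}{a_{j,u}+a_{j,v}}\Bigr).
\]
Apply Lemma~\ref{lem:criterion} to each $\F_j$. For $|J|\le2$ we have $\sigma(J)\le16\nu_j(J)^2+4^s\sum_{x\notin J}\nu_j(J\cup x)^2$. The second terms contribute at most $4^s\bigl(16t(s\rho)^2+12tn(s\rho)^3\bigr)=o(1)$ in total. Hence
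\begin{equation}\label{eq:total}
1\le\tfrac18+\tfrac12\Lambda_1+16\Lambda_2+o(1).
\end{equation}

The spread measures form a compact convex set, which is non-empty by Lemma~\ref{lem:spread}. So we can choose $\nu$, the $b_j$ and the $a_{j,v}$ to minimize $\Lambda_1+\Lambda_2$. Put $\gamma_j(v)=\nu_j(v)/b_j$ and $\gamma_j(uv)=\nu_j(uv)/(a_{j,u}+a_{j,v})$. Differentiating with respect to $b_j$ and $a_{j,v}$ gives
\begin{equation}\label{eq:gamma}
\sum_v\gamma_j(v)^2\le1\qquad\text{and}\qquad\sum_{u\ne v}\gamma_j(uv)^2\le1,
\end{equation}
with equality unless the variable is at its lower bound. Multiplying each left side by its variable and summing gives $\Lambda_2$. As the lower bounds add up to $1/4$, we get $\Lambda_2\ge\Lambda_1-1/4$. So $\Lambda_2\ge1/25$ by \eqref{eq:total}. Differentiating in the direction of any other spread measure $\nu'$ now yields
\begin{equation}\label{eq:dual}
\sum_j\sum_{Q\in\F_j}\nu'(Q)\sum_{J\subseteq Q,\ 1\le|J|\le2}\gamma_j(J)\ \ge\ \Lambda_2\ \ge\ \frac1{25}.
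\end{equation}

Let $S$ and $\Gamma$ consist of the vertices and of the pairs $J$, respectively, with $\gamma_j(J)\ge1/100$ for some $j$. By \eqref{eq:gamma}, both $|S|$ and the maximum degree of $\Gamma$ are at most $10^4t\le d$. Let $\nu'$ be given by Lemma~\ref{lem:spread}.

Call $J$ \emph{$j$-large} if $\gamma_j(J)\ge1/(100s^2)$, and put $M=10^4s^4$. By \eqref{eq:gamma}, at most $M$ vertices are $j$-large, and each vertex lies in at most $M$ pairs that are $j$-large. So the $\nu'$-probability that $Q$ contains two $j$-large sets, neither of which contains the other, is at most $M^2(\rho^2+2n\rho^3+n^2\rho^4)$. For such $Q\in\F_j$, the innermost sum in \eqref{eq:dual} is at most $s^2$. Every other $Q\in\F_j$ in the support of $\nu'$ contains at most two $j$-large sets, each with $\gamma_j(J)<1/100$, so its innermost sum is at most $3/100$. The left side of \eqref{eq:dual} is therefore at most
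\[
\tfrac3{100}+ts^2M^2\rho^2(1+n\rho)^2=\tfrac3{100}+o(1),
\]
a contradiction. So Maker wins $\FG(\Q,s,t)$. The lower bound is part of (iii).
\end{proof}

\section{Additional results}

\begin{proof}[Proof of Theorem~\ref{thm:pattern}]
Let $s=k\ell$, and let $C=\lceil(1\pm2\eps)(\ell!)^{1/\ell}2^{(s+3)/2}\rceil$ for a small $\eps>0$. Let $V$ be the set of the $kC$ centers, and let $\Q$ consist of the sets with exactly $\ell$ centers from each of the $k$ graphs. We have $d_\Q(J)\le(\ell/C)^{|J|}|\Q|$ and $\ell/e\le(\ell!)^{1/\ell}\le\ell$, so $\Q$ is balanced for large $s$. Moreover,
\[
|\Q|^{1/s}=\binom C\ell^{1/\ell}=(1\pm2\eps+o(1))\,2^{(s+3)/2}.
\]
Apply Theorem~\ref{thm:finite} with $t=0$ and $h=1$. For the plus sign Maker wins by Theorem~\ref{thm:redM}, and for the minus sign Breaker wins by Theorem~\ref{thm:redB}. Since additional stars do not harm Maker, the result follows.
\end{proof}

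\begin{proof}[Proof of Theorem~\ref{thm:general}]
Assume that $\eps\le1$, and let $m=m(A)$. Choose a set $V$ of $\lfloor(4-\eps)\frac me2^{m/2-1}\rfloor$ vertices containing all vertices of infinite degree of the graphs $G_j$ with $j\in A$. The family $\Q$ of all $m$-subsets of $V$ is balanced, and $|\Q|\le((2-\eps/2)2^{m/2})^m$. By Lemmas~\ref{lem:degrees} and~\ref{lem:local}(i), Breaker can play on the edges inside $V$ so that he wins the vertex game on all of $\Q(H)$ as second player.

Until this finite game is over, he makes a move in it whenever Maker claims an edge meeting $V$. Afterwards he plays the vertex game on $E(x,V)$ for every $x\notin V$ for which these edges are still free. Then every infinite clique $K$ of Maker has fewer than $m$ vertices in $V$. So for some $j\in A$, it contains no vertex of infinite degree of $G_j$. Hence all but finitely many edges of $G_j\cap K$ lie in $G=\bigcup_{i\in A}G_i-V$.

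The graph $G$ has bounded degree. By \cite[Theorem 1.1]{BGO}, Breaker can prevent Maker from claiming a clique with infinitely many edges of a given graph of bounded degree. He uses this strategy for $G$ to answer her moves in $B-V$. Then $G_j\cap K$ has finitely many edges.
\end{proof}

\section{Open problems}

Theorem~\ref{thm:main} answers the following positively outside the range $2^{s/2}/s^7<t<2^{c_0s}$.

\begin{problem}
Is $C(s,t)=\Theta(2^{s/2}+t\log s)$ for all $s\ge2$ and $t\ge0$?
\end{problem}

By the pairing in the proof of Theorem~\ref{thm:main}(iii), Maker has to build a graph that keeps a covering clique after the deletion of any $t$ matchings. Lemma~\ref{lem:spread} finds such a clique greedily, and this needs more than $2^s$ vertices.

The factor $\log s$ in our lower bound comes from graphs that share their vertices of infinite degree.

\begin{problem}
Does order $O(2^{s/2}+t)$ suffice for Maker when $G_1,\dots,G_s$ are vertex disjoint?
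\end{problem}

\end{document}
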